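# The exact tail of route lengths in the Poisson line SIRSN

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geodesics of the improper Poisson line process with speed exponent $\gamma>d$ form a scale-invariant random spatial network (SIRSN) in $\mathbb R^d$. Kahn, who proved this, showed that the Euclidean length of a route has moments of every order less than $\gamma-1$. He conjectured that the critical order is $2\gamma+d-3$.

We determine the tail of the length up to constant factors, for all $d$ and $\gamma$. Its exponent is $2\gamma+1$ in the plane, and $2\gamma+d-3+(\gamma-d-1)/(\gamma+d-3)$ in higher dimension. The conjecture therefore holds exactly when $d\ge3$ and $\gamma=d+1$. The same tail governs the longest of all geodesics with both endpoints in a given ball.

## 1. Introduction

A scale-invariant random spatial network assigns a route to each pair of points of $\mathbb R^d$, with a law that is invariant under similarities. Its axioms ask that routes share a sparse system of main roads, and that the length $L$ of the route between two points at unit distance be integrable. The tail of $L$ measures how often the network imposes a long detour.

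In the Poisson line model, lines carry speed limits $v$ with intensity proportional to $v^{-\gamma}\,dv$, where $\gamma>d$, and routes are the quickest paths. The aim of this paper is to prove that in this model
$$
\mathbb P[L>R]\asymp R^{-\chi},\qquad
\chi=\begin{cases}2\gamma+1&\text{if }d=2,\\[2pt] 2\gamma+d-3+\dfrac{\gamma-d-1}{\gamma+d-3}&\text{if }d\ge3.\end{cases}
$$

Aldous (2014) defined SIRSNs and proposed this model. Kendall (2017) constructed the underlying geodesic metric, and showed that $L$ is integrable in the plane. Kahn (2016) verified all the axioms in every dimension. His proof gives $\mathbb E[L^\delta]<\infty$ for $\delta<\gamma-1$, and to our knowledge this range has not been improved. In his Remark 5.1 he conjectured that $\mathbb E[L^\delta]$ is finite exactly when $\delta<2\gamma+d-3$.

Later work has addressed other features of the metric. Blanc (2022) computed its Hausdorff dimension, through a sharp estimate on quick connections that we shall use. Blanc, Curien and Kahn (2024) described the local structure of planar geodesics. Bhatia, Gwynne and Harper (2026) bounded the dimension of the set of geodesic stars from below.

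Kahn's conjecture comes from a route that leaves on a line of speed about $R$ and returns on a second one. The two lines pass near the endpoints and almost meet at distance $R$. However, two long, close lines offer many places to cross from one to the other, and the best crossing is very quick. In the plane, the route goes far only if the lines have speed $R^{1+1/(\gamma-1)}$. In higher dimension there is a cheaper way: a third line separates the two long ones by a distance $R^{1/(\gamma+d-3)}$, at which quick crossings become scarce. When $d\ge 3$ and $\gamma<d+1$, this produces a heavier tail than conjectured.

Section 2 gives notation and recalls known results. In Section 3, we estimate the time needed to pass between two lines. In Section 4, we build long geodesics and obtain the lower bound. Section 5 proves the upper bound for $d\ge3$, using a covering estimate for the set that can be reached in a given time. Section 6 treats the plane, where crossing lines provide shortcuts, and ends with the main result, Theorem 6.6. Section 7 lists some remaining questions.

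## 2. Notation, definitions, basic properties

We fix $d\ge2$ and $\gamma>d$, and write
$$a=\gamma-1,\qquad b=d-1,\qquad h=1-b/a .$$
Thus $\chi=2a+3$ if $d=2$, and $\chi=2a+b+(a-b-1)/(a+b-1)$ otherwise. Constants $C,c>0$ may depend on $d$, $\gamma$ and auxiliary constants fixed in a proof, but never on the scales. A *dyadic* number is an integer power of two. Balls are closed.

Let $\mu$ be the isometry-invariant measure on lines that gives mass $r^b$ to the lines hitting $B(z,r)$. A *road* $m$ is a line with a speed $v_m>0$, and we use the same letter for its line. Let $\Pi$ be the Poisson process of roads with intensity $\nu=\mu\otimes av^{-a-1}dv$. Any other normalization multiplies all speeds by a constant and yields the same geodesics. The number of roads of speed at least $v$ hitting $B(z,r)$ has mean $r^bv^{-a}$.

For a set of roads $\omega$, an *$\omega$-path* is an absolutely continuous curve whose speed, at almost all times, is at most that of the fastest road of $\omega$ through its position. Off the roads, its speed is zero. We write $T_\omega(S,S')$ for the infimum of the durations of $\omega$-paths from $S$ to $S'$, and $T=T_\Pi$. The $T$-diameter of $B(z,r)$ is $\Delta(z,r)$. *Length* always means Euclidean length. The model is invariant under multiplying lengths by $\rho$, speeds by $\rho^{b/a}$ and durations by $\rho^h$.

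**Theorem 2.1** (known results).

1. (Kendall, 2017; Kahn, 2016; see also Blanc, Curien and Kahn, 2024, Section 1.) Almost surely, $T$ is a geodesic metric, and the geodesic between two prescribed points is unique. If a geodesic covers length $s(m)$ on each road $m$, then its length is $\sum s(m)$ and its duration is $\sum s(m)/v_m$. Roads have distinct speeds, and they do not meet if $d\ge3$.

2. (Kahn, 2016, Theorem 3.1.) For $u>0$,
$$\mathbb P[\Delta(z,r)>ur^h]\le Ce^{-cu^a}.\tag{2.1}$$

3. (Blanc, 2022, Theorem 2, with scaling.) For $\rho>0$,
$$\mathbb P[T(z,z')\le\rho^h]\le C(\rho/|z-z'|)^{a+b}.\tag{2.2}$$

4. (Blanc, 2022, Lemma 1.1.) The lines hitting both $B(z,r)$ and $B(z',r')$ have $\mu$-measure at most $C(rr'/|z-z'|)^b$.

We also use the multivariate Mecke formula and the Harris inequality for Poisson processes (Last and Penrose, 2017, Theorems 4.4 and 20.4). An event is *increasing* if it is preserved by adding roads, and *decreasing* if it is preserved by removing roads.

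A geodesic *uses* $m$ if $s(m)>0$. A part of it that uses no road of a finite set $F$ is a $(\Pi\setminus F)$-path. If $z,z'$ are points of a geodesic that lie on $m$, then $T(z,z')\le|z-z'|/v_m$. Hence
$$\text{the length covered between }z\text{ and }z'\text{ on roads no faster than }m\text{ is at most }|z-z'|.\tag{2.3}$$
In particular, the fastest road used by a geodesic is used along a single segment.

**Lemma 2.2.** Let a geodesic have endpoints in $B(0,1)$, duration at most $1$, and length at least $2r\ge4$. Then its initial and final parts of length $r$ together use at least two roads of speed at least $r/4$.

*Proof.* Slower roads contribute length at most $r/4$. If a single road $m$ supplied the rest, both parts would use it. Its first and last points of use would be within $r/4+2$ of each other, with length at least $7r/4$ on $m$ in between. This contradicts (2.3). ∎

Let $L$ be the length of the geodesic from $0$ to $e_1$. Let $L^*$ be the supremum of the lengths of all geodesics with both endpoints in $B(0,1)$. We write $\mathcal E_R$ for the event that one of the latter has length in $(R,2R]$; such a geodesic lies in $B(0,3R)$. Upper bounds on events that quantify over geodesics may be read as bounds on outer probability.

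## 3. $\Pi$-distance between lines

We first show that two long, close segments are quickly connected. We then extend (2.2) to balls, which will give the converse.

**Lemma 3.1.** Let $d\ge3$. Let $\sigma,\sigma'$ be segments whose corresponding endpoints are within distance $w$, with $\sigma$ of length at least $\Lambda$. For $0<\rho\le w$, set $N=(\Lambda/w)(\rho/w)^{a+b-2}$. Then
$$\mathbb P[T(\sigma,\sigma')>\rho^h]\le CN^{-4}.$$

*Proof.* We may assume that $N\ge10$, so that $\Lambda\ge10w$, and that $\sigma=[0,\Lambda]e_d$. Then $\sigma'$ contains the graph over $[w,\Lambda-w]$ of an affine map $f$ into $\mathbb R^{d-1}$, with $|f|\le w$. Put $\varepsilon=\rho N^{-1/(2b)}$, and consider the lines
$$\{(z+r\theta,\ s+r\xi):r\in\mathbb R\},$$
where $s\in[2w,\Lambda-2w]$, $|\xi|\le1$, $\theta\in\mathbb S^{d-2}$, and $z\in\mathbb R^{d-1}$ satisfies $z\perp\theta$ and $|z|\le\varepsilon/2$. On this set, $\mu$ is comparable to $ds\,d\xi\,d\theta\,dz$.

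Given $(s,\xi)$, the intermediate value theorem provides $r\in[0,w]$ with $r=|f(s+r\xi)|$. Take $\theta$ within $\varepsilon/(2w)$ of the direction of $f(s+r\xi)$, any direction being allowed if $r=0$. The line then meets an $\varepsilon$-ball centred on $\sigma$ and one centred on $\sigma'$, at points at most $2w$ apart. Such lines have measure at least $c\Lambda\varepsilon^{b-1}(\varepsilon/w)^{b-1}$.

Requiring speed at least $6w/\rho^h$, we obtain a set of roads of measure at least $cN^{1/b}$. Keep a subset of measure exactly $\lambda=cN^{1/b}$. It contains a road of $\Pi$ except with probability $e^{-\lambda}$. By the Mecke formula and (2.1), the expected number of its roads for which one of the two balls has $T$-diameter above $\rho^h/3$ is at most $C\lambda e^{-cN^c}$. Any other road of the subset connects $\sigma$ to $\sigma'$ in time at most $\rho^h$. ∎

**Lemma 3.2.** We have $\mathbb P[T(B(z,r),B(z',r))\le r^h]\le C(r/|z-z'|)^{a+b}$.

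*Proof.* The event is increasing. So are $\{\Delta(z,r)\le C_0r^h\}$ and $\{\Delta(z',r)\le C_0r^h\}$, which have probability at least $1/2$ for large $C_0$. Together, the three imply $T(z,z')\le(1+2C_0)r^h$. Apply the Harris inequality and (2.2). ∎

## 4. Construction of long geodesics

**Theorem 4.1.** For large $R$, the geodesic from $0$ to $e_1$ leaves $B(0,R)$ with probability at least $cR^{-\chi}$.

*Proof.* We describe a class of tuples of roads, of measure at least $cR^{-\chi}$. We show that adding any such tuple to $\Pi$ forces the geodesic out of $B(0,R)$ with probability at least $0.7$.

The roads of a tuple have disjoint speed ranges, and each varies in a set of measure $o(1)$ given the previous ones. So with probability $1-o(1)$, the added tuple is the only one of the class in the configuration. The Mecke formula then gives the theorem.

*Dimension two.* Choose $C_0$ so that, with probability at least $0.9$, no road faster than $C_0R^{1/a}$ hits $B(0,R)$. Set $\tau=1/(10C_0R^{1/a})$ and $V=10HR/\tau$, where $H$ is a large constant. The class consists of the following pairs:

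- $m_1$ crosses $[1/5,2/5]e_1$, makes an angle at most $1/10$ with $e_2$, and has speed in $[2V,4V)$.
- $m_2$ crosses $[3/5,4/5]e_1$, makes an angle at most $1/(100HR)$ with $m_1$, and has speed in $[V,2V)$.

Its measure is of order $V^{-2a}/R\asymp R^{-2a-3}$. In $B(0,2HR)$, the distance between the two lines stays between $1/10$ and $1$.

A path from $0$ to $e_1$ inside $B(0,R)$ contains a $\Pi$-path from some $z\in m_1$ to some $z'\in m_2$. With probability at least $0.9$, all such crossings take time at least $\tau$.

On the other hand, consider the roads of speed at least $10/\tau$ that cross $m_1$ in $B(0,HR)$ at an angle at least $\pi/4$. They have measure at least $cH$. For large $H$, there is one with probability at least $0.9$. Following $m_1$, this road and $m_2$ joins $z$ to $z'$ in time at most $\tau/2+\tau/5$. So the path was not a geodesic.

*Dimension at least three.* Let $W=R^{1/(a+b-1)}$. We shall choose, in this order, a small $r$, a small $\varepsilon\le r/2$ and a large $H$. Set $\tau=r^h$, $V=100HR/\tau$ and $U=100W/\tau$. The class consists of the following triples:

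- $m_1$ hits $B(0,\varepsilon)$, makes an angle at most $1/10$ with $e_3$, and has speed in $[2V,4V)$.
- $m_2$ hits $B(e_1,\varepsilon)$, makes an angle at most $1/10$ with $e_2$, and has speed in $[U,2U)$.
- $m_3$ passes within $\varepsilon$ of $m_2([W,2W])$, makes an angle at most $W/(100HR)$ with $m_1$, and has speed in $[V,2V)$.

Here $m_1$ and $m_2$ are parametrized by arclength from their points nearest to $0$ and $e_1$. The class has measure of order
$$R^{-a}\cdot W^{-a}\cdot R^{-a}W(W/R)^b=R^{-\chi}.$$
Moreover, $|m_1(s)-m_2(s')|\ge\frac12(1+s^2+s'^2)^{1/2}$, and $m_3\cap B(0,R)$ is at distance at least $W/3$ from $m_1$.

A path from $0$ to $e_1$ inside $B(0,R)$ contains a $\Pi$-path from $\{0\}\cup m_1$ to $\{e_1\}\cup m_2\cup m_3$. Cover these two sets, within $B(0,R)$, by balls of radius $r$ whose centres are spaced by $r$ along the lines. By Lemma 3.2, the probability that some such $\Pi$-path takes time at most $\tau$ is bounded by
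$$Cr^{a+b-2}\Big(\iint(1+|s|+|s'|)^{-a-b}\,ds\,ds'+RW^{1-a-b}\Big)\le Cr^{a+b-2}.$$
The constant does not depend on $\varepsilon$ or $H$. We fix $r$ to make this at most $0.1$.

Three $\varepsilon$-balls link $0$ to $m_1$, $e_1$ to $m_2$, and $m_2$ to $m_3$. We fix $\varepsilon$ so that they all have $T$-diameter at most $\tau/10$ with probability at least $0.9$.

Finally, apply Lemma 3.1 with $w=3W$ and $\rho^h=\tau/10$, to $m_1([0,HR])$ and the corresponding segment of $m_3$ starting near $m_2$. Its parameter $N$ is a constant times $H$. For large $H$, the two segments are therefore connected in time $\tau/10$ with probability at least $0.9$.

Travelling along $m_1$, across to $m_3$, and back along $m_3$ and $m_2$ now joins $0$ to $e_1$ in time less than $\tau$. So the geodesic leaves $B(0,R)$. ∎

## 5. Long geodesics are rare in dimension at least three

In this section $a>b\ge2$. We prove the following.

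**Theorem 5.1.** If $d\ge3$, then $\mathbb P[\mathcal E_R]\le CR^{-\chi}$.

The proof has three parts:

- We show that the points reached in unit time by paths of length $D$ occupy a volume of order at most $D$.
- We deduce that a geodesic is unlikely to use three roads of speed of order $R$.
- When it uses two, we weigh the cost of separating them against the probability that no shortcut joins them.

### 5.1. Technical lemmas

A *cell* is a cube of the grid $d^{-1/2}\mathbb Z^d$, and a *$\rho$-cell* is its dilate by $\rho$. For a segment $S$, possibly reduced to a point, let $K_D(S;\omega)$ be the set reached by $\omega$-paths that start within distance $1$ of $S$, have duration at most $1$, and have length at most $D$. Let $N_D(S;\omega)$ be the number of cells it meets. The lines hitting it have measure at most $CN_D(S;\omega)$. We omit $S$ when it is the origin, $D$ when it is infinite, and $\omega$ when it is $\Pi$.

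**Definition 5.2.** A family of nonnegative functions $\Phi$ of the configuration is *tame* if, for all $\alpha\ge1$ and all integers $k$, the norm $\|\Phi(\Pi\cup F)\|_\alpha$ is bounded uniformly over the family and over deterministic sets $F$ of at most $k$ roads.

Products and averages of tame functions are tame, and so is $\omega\mapsto\Phi(\omega\cup\{n\})$.

**Lemma 5.3.** The functions $N_D(S;\cdot)/D$, for $D\ge1$ and $S$ of length at most $D$, are tame.

*Proof.* We may assume $D=2^J$. Call the paths defining $K_D(S;\Pi\cup F)$ admissible. For $j=J,\dots,0$, we build a finite family of segments, each of length at least $2^j$, with total length $\Lambda_j$. It depends on $\Pi$ only through the roads of speed at least $2^j$. Its union contains $S$, and every point of an admissible path that lies on such a road or on a road of $F$. All admissible paths therefore stay within $2^j+1$ of this union.

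For $j=J$, admissible paths lie in a fixed ball of radius $3D$. We take a segment of length $D$ containing $S$. For each road of $F$, and each road of speed at least $D$, that hits this ball, we add a segment of length $6D$ containing its chord. Then $\|\Lambda_J\|_\alpha\le CD$.

To pass from $j$ to $j-1$, cover the $(2^j+1)$-neighbourhood of the union by at most $C\Lambda_j2^{-j}$ balls of radius $2^j$. For each ball, and each road of speed in $[2^{j-1},2^j)$ that hits it, add a segment of length $2^{j+1}$ containing the chord. Given the faster roads, the number added for one ball is Poisson with mean at most $C2^{-j(a-b)}$. Minkowski's inequality gives
$$\|\Lambda_{j-1}\|_\alpha\le\big(1+C2^{-j(a-b)/\alpha}\big)\|\Lambda_j\|_\alpha .$$
The product of these factors is bounded, and $N_D(S;\Pi\cup F)\le C\Lambda_0$. ∎

Let $v^*(\omega)$ be the maximum of $1$ and the supremum of the speeds of the roads of $\omega$ that hit $K(\omega)$. Then $K=K_{v^*}$. The first assertion below is obtained by the argument on successive record speeds in Kahn (2016, Theorem 5.1).

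**Lemma 5.4.** We have $\mathbb P[v^*\ge r]\le Cr^{-a}$ and $\mathbb E[N^2]<\infty$. Moreover, for a tame family $(\Phi_n)$ indexed by roads, and for $\varepsilon>0$, $r\ge1$ and $v>0$,
$$\int_{v_n\ge v}\mathbb E\big[\Phi_n(\Pi\cup\{n\});\ n\text{ hits }K,\ v^*\ge r\big]\,\nu(dn)\le Cv^{-a}r^{1-a+\varepsilon}.\tag{5.1}$$

*Proof.* Let $V_j$ be the greatest speed of a road hitting $B(0,2^j+1)$. If $v^*>2^J$, then $V_j\ge2^j$ for $0\le j\le J$. Put $j_0=0$, and let $j_{i+1}$ be the least $j$ with $2^j>V_{j_i}$. Stop at the first $k$ with $j_{k+1}>J$, and reset $j_{k+1}=J+1$.

We obtain $k+1$ distinct roads, the $i$th of which hits $B(0,2^{j_i}+1)$ with speed at least $2^{j_{i+1}-1}$. Summing over sequences,
$$\mathbb P[v^*>2^J]\le\sum_{(j_i)}\prod_{i=0}^kC2^{bj_i-aj_{i+1}}\le C2^{-aJ}\prod_{j\ge1}\big(1+C2^{-(a-b)j}\big).$$

For dyadic $s\ge1$, let $G_s=\{s\le v^*<2s\}$. On this event $N=N_{2s}$. Lemma 5.3 and Hölder's inequality give $\mathbb E[N^i;G_s]\le Cs^{i-a+\varepsilon/2}$ for $i=1,2$ and any $\varepsilon>0$. Since $a>2$, we get $\mathbb E[N^2]<\infty$.

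On $G_s$, only roads hitting $B(0,3s)$ contribute to (5.1). Those with $v_n\ge v$ have measure $Cv^{-a}s^b$. Hölder's inequality for $\nu\otimes\mathbb P$ bounds the contribution of $G_s$ by
$$C\,(v^{-a}s^b)^{1/\alpha}\,(v^{-a}s^{1-a+\varepsilon/2})^{1-1/\alpha}.$$
We may assume $\varepsilon<a-1$. Take $\alpha$ large and sum over $s>r/2$. ∎

For $D\ge D'\ge64$, let $\mathcal A(D,D')$ be the increasing event that both of the following hold:

- if $D>64$, a road of speed at least $D/8$ hits $K$;
- if $D'>64$, two roads of speed at least $D'/8$ hit $K_{D'}$.

**Lemma 5.5.** For tame $\Phi$ and $\varepsilon>0$, we have $\mathbb E[\Phi;\mathcal A(D,D')]\le CD^{-a}D'^{\,1-a+\varepsilon}$.

*Proof.* We may assume $D>64$. Let $n$ be a road as in the first condition. Stopping a path at its first visit to $n$ shows that $n$ hits $K(\Pi\setminus\{n\})$. If $D'=64$, the Mecke formula and (5.1) with $r=1$ suffice.

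Otherwise, let $n'\ne n$ be a road as in the second condition. If $n'$ hits $K_{D'}(\Pi\setminus\{n\})$, then $v^*(\Pi\setminus\{n\})\ge D'/8$, and (5.1) again suffices.

In the remaining case, a path reaching $n'$ meets $n$ first. Hence $n$ hits $K_{D'}(\Pi\setminus\{n,n'\})$, and $n'$ hits $K_{D'}(\Pi\setminus\{n'\})$. Apply the Mecke formula to $(n,n')$ and integrate out $n'$. The $\nu\otimes\nu\otimes\mathbb P$-measure of these conditions is at most
$$CD'^{-a}\int_{v_n\ge D/8}\mathbb E\big[N_{D'}(\Pi\cup\{n\});\ n\text{ hits }K\big]\,\nu(dn)\le CD^{-a}D'^{\,1-a},$$
by Lemma 5.3 and (5.1). Both roads hit $B(0,2D')$, so the pair ranges over a set of measure at most $CD^{-a}D'^{\,2b-a}$. Hölder's inequality with a large exponent now inserts $\Phi$ at the cost of a factor $CD'^{\,\varepsilon}$. ∎

### 5.2. Three fast roads

Let $R$ be large. In this subsection and the next, $g$ is a geodesic with endpoints in $B(0,1)$, length in $(R,2R]$, and duration at most $1$. A road is *fast* if its speed is at least $R/100$. The other roads contribute length at most $R/100$ to $g$. By Lemma 2.2, $g$ uses at least two fast roads.

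We record that
$$3a+b-2>\chi\qquad\text{and}\qquad 2a+2b-1-(3-a)_+>\chi.\tag{5.2}$$
Indeed, $\chi<2a+b+1$ always. If $a<3$, then $b=2$ and $\chi<2a+b$.

**Proposition 5.6.** The probability that some such $g$ uses at least three fast roads is at most $CR^{-\chi-c}$.

*Proof.* Let $\omega_0$ be the set of roads that are not fast. Put $S_0=K(\omega_0)$ and $S(m)=K_{6R}(m\cap B(0,3R);\omega_0)$. Fix a small $\varepsilon>0$ and a large integer $J$. Outside an event of probability $CR^{-\chi-1}$, at most $J$ fast roads hit $B(0,3R)$, and for each of them $S(m)$ meets at most $R^{1+\varepsilon}$ cells. This follows from $a>b$, Lemma 5.3 and Markov's inequality.

Suppose that $g$ uses $k$ fast roads, with $3\le k\le J$. Let their greatest speed lie in $(V/2,V]$, with $V$ dyadic. Let $m_1$ be the first fast road used, and $g_1$ the part of $g$ from its first to its last use. Let $m_2$ be the first fast road used after $g_1$, and $g_2$ the part from there to its last use. Continue in this way to obtain distinct roads $m_1,\dots,m_j$. Outside $g_1,\dots,g_j$, the geodesic is an $\omega_0$-path.

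Some $g_i$ has length at least $R/(2J)$, and hence duration at least $R/(2JV)$. Its endpoints lie on $m_i$, so they are at distance at least $cR^2/V$.

List the fast roads in the following order: $m_1,\dots,m_{i-1}$, then $m_j,\dots,m_{i+1}$, then $m_i$, then the others in order of first use. Each road other than $m_i$ hits $S_0$, or $S(m)$ for some earlier $m$ in the list. The road $m_i$ hits two such sets, at points at least $cR^2/V$ apart. Of these $k+1$ incidences, two involve $S_0$ and $k-1$ involve a set $S(m)$.

Condition on $\omega_0$ and integrate in reverse order, using part 4 of Theorem 2.1 for $m_i$. The expected number of such lists is at most
$$CN(\omega_0)^2\,R^{(k-1)(1+\varepsilon)}\,(V/R^2)^b\,V^{-a}R^{-a(k-1)}.$$
By Lemma 5.4, $\mathbb E[N(\omega_0)^2]\le C$. Summing over $V\ge R/100$ and $k\ge3$ gives $CR^{-(3a+b-2)+2\varepsilon}$. We conclude by (5.2). ∎

### 5.3. Two fast roads

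**Proposition 5.7.** Let $\mathcal H$ be a decreasing event. The probability that $\mathcal H$ occurs and some such $g$ uses exactly two fast roads is at most $CR^{-\chi}\mathbb P[\mathcal H]^{1/2}$.

*Proof.* *Shape of the geodesic.* The faster of the two roads is used along one segment, and the other along at most one segment on each side of it. If the latter were used on both sides, (2.3) would bound its total length by $R/50$. The segment on the faster road would then be too long for $g$ to return to $B(0,1)$.

Hence $g$ is a concatenation
$$A\,[p,p']\,M\,[q',q]\,B,$$
where $[p,p']\subset m_1$ and $[q',q]\subset m_2$ lie on the fast roads. The paths $A,M,B$ use only $\omega=\Pi\setminus\{m_1,m_2\}$, and have total length at most $R/100$. The two segments have lengths differing by at most $R/100+2$, so both are longer than $0.48R$. By symmetry, we assume that $A$ is at least as long as $B$.

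We introduce five dyadic parameters, each the least that satisfies its condition:

- $D,D'\ge64$ are at least the lengths of $A$ and $B$;
- $\rho,\rho'$ satisfy $T(p,q)\le\rho^h$ and $T(p',q')\le\rho'^h$;
- $Y\ge1$ is such that $M$ has length at most $Y\rho'$.

Since roads do not meet, $0<\rho'\le\rho\le1$. Both fast roads have speed at least $R/(3\rho^h)$. We also write
$$X=D/\rho,\qquad w=\max(D,Y\rho')\le R/50,\qquad v=\tfrac12Y\rho'^{\,b/a},\qquad\beta=a+b-2 .$$
Fix these parameters, the cells of $p,q$, and the $\rho'$-cells of $p',q'$.

*Increasing conditions.* The cells of $p$ and $q$ meet $K_D(\omega)$ and $K_{D'}(\omega)$. By Lemma 2.2, $\omega$ belongs to $\mathcal A=\mathcal A(D,D')$.

Let $\mathcal P(\omega)$ be the set of pairs of $\rho'$-cells joined in $B(0,3R)$ by an $\omega$-path of duration at most $\rho'^h$ and length at most $Y\rho'$. When $Y>1$, we also require this path to meet a road of speed at least $v$. The pair of cells of $p',q'$ belongs to $\mathcal P(\omega)$.

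*Decreasing conditions.* Choose points $\bar p,\bar p'\in m_1$ and $\bar q,\bar q'\in m_2$ in the four cells, as functions of the lines and the cells only. Then $|\bar p-\bar q|\le3D$ and $|\bar p'-\bar q'|\le3Y\rho'$. Parametrize $[\bar p,\bar p']$ and $[\bar q,\bar q']$ linearly by $s\in[0,1]$.

The range $D/(8w)\le s\le D/(4w)$ gives two segments of length at least $RD/(20w)$, whose corresponding points are within $4D$. They lie in the halves of $[p,p']$ and $[q,q']$ adjacent to $p$ and $q$. As $g$ is a geodesic, their $T$-distance is at least $T(p,q)/2>(c\rho)^h$.

Likewise, the range $Y\rho'/(8w)\le1-s\le Y\rho'/(4w)$ gives two segments of length at least $RY\rho'/(20w)$, within $4Y\rho'$ of each other. They lie in $[p,p']$ and $[q,q']$, so their $T$-distance is at least $T(p',q')>(\rho'/2)^h$.

These lower bounds also hold for $T_\omega$. In Lemma 3.1, they correspond to parameters $N$ of order $(R/w)X^{-\beta}$ and $(R/w)Y^{-\beta}$. Put
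$$Q=\max(X,Y)\min(X,Y)^\beta.$$
Since $w\le\max(X,Y)$, the probability that both bounds hold is at most $C\min(1,Q/R)^4$.

*Counting.* Apply the Mecke formula to $(m_1,m_2)$. For fixed roads and cells, the Harris inequality separates the increasing conditions from the decreasing ones, among which we include $\mathcal H$. Each of the two roads ranges over a set of measure at most $C\rho^{a-b}R^{-a}(\rho'/R)^b$. Summing over cells, we bound the probability for fixed parameters by
$$C\rho^{2(a-b)}R^{-2a}\Big(\frac{\rho'}R\Big)^{2b}\,\mathbb E\big[N_DN_{D'}|\mathcal P|;\mathcal A\big]\,\min(1,Q/R)^2\,\mathbb P[\mathcal H]^{1/2}.\tag{5.3}$$

Let $\lambda=(3R)^bv^{-a}\asymp(R/\rho')^bY^{-a}$, and fix $0<\varepsilon<a-2$. We claim that
$$\mathbb E\big[N_DN_{D'}|\mathcal P|;\mathcal A\big]\le CDD'\,\frac{RY}{\rho'}\Big(\lambda D^{-a}D'^{\,1-a+\varepsilon}+\max(v,D)^{-a}\Big).\tag{5.4}$$
The function $\Phi=N_DN_{D'}/(DD')$ is tame. If $Y=1$, then $|\mathcal P|\le C(R/\rho')^d$, and the claim follows from Lemma 5.5.

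Let $Y>1$. For a road $n$, cut $n\cap B(0,3R)$ into at most $CR/(Y\rho')$ segments of length at most $Y\rho'$. Both cells of a pair in $\mathcal P$ can be reached from one such segment. Lemma 5.3, rescaled by $\rho'$, gives
$$|\mathcal P|\le\frac{RY}{\rho'}\sum_n\phi_n,$$
where the $\phi_n$ are tame. The sum is over the roads of speed at least $v$ that hit $B(0,3R)$. Their number $Z$ is Poisson with mean $\lambda$.

The function $(1+\lambda)^{-1}\sum\phi_n$ is tame, as follows from $(\sum\phi_n)^\alpha\le Z^{\alpha-1}\sum\phi_n^\alpha$, the Mecke formula and the Cauchy–Schwarz inequality. Lemma 5.5 then proves (5.4) when $v\le D$.

When $v>D$, apply the Mecke formula to $n$. If $\Pi\cup\{n\}\in\mathcal A$, then either $\Pi\in\mathcal A$ or $n$ hits $K(\Pi)$. By Lemma 5.5, the first case contributes at most $C\lambda D^{-a}D'^{\,1-a+\varepsilon}$ to $\mathbb E[\Phi\sum\phi_n;\mathcal A]$. By (5.1), the second contributes at most $Cv^{-a}$. This proves (5.4).

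*Summation.* We insert (5.4) in (5.3), and omit the factor $C\,\mathbb P[\mathcal H]^{1/2}$. The second term of (5.4) gives at most
$$R^{1-2a-2b}\rho^{2(a-b)}\rho'^{\,2b-1-b/a}\,DD'\,v\max(v,D)^{-a}.$$
Sum over $Y$, then over $D'\le D\le R$, and then over $\rho'$ and $\rho$. The result is at most $CR^{1-2a-2b+(3-a)_+}\log R$, which is $O(R^{-\chi})$ by (5.2).

The first term gives
$$R^{1-2a-b}\,\rho^{a-b}(\rho'/\rho)^{b-1}D'^{\,2-a+\varepsilon}\,(XY)^{1-a}\min(1,Q/R)^2 .$$
For fixed $X,Y$, the sums over $D'$, $\rho'\le\rho$ and $\rho\le1$ converge. Writing $u=\max(X,Y)/\min(X,Y)$, we have
$$XY=Q^{2/(\beta+1)}u^{(\beta-1)/(\beta+1)} .$$
For fixed $u$, the values of $Q$ form a geometric progression. Since $\beta>1$ and $2(a-1)/(\beta+1)<2$, the sum over $X,Y$ is at most $CR^{-2(a-1)/(\beta+1)}$. Finally,
$$2a+b-1+\frac{2(a-1)}{a+b-1}=\chi .\qquad∎$$

*Proof of Theorem 5.1.* Let $\mathcal E_R'$ be defined as $\mathcal E_R$, with the added requirement that the duration be at most $1$. Propositions 5.6 and 5.7 provide $\theta>0$ such that
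$$\mathbb P[\mathcal E'_R\cap\mathcal H]\le CR^{-\chi}\mathbb P[\mathcal H]^\theta$$
for all decreasing $\mathcal H$. The bound extends trivially to all $R>0$.

Let $r\ge1$ be the least dyadic number with $\Delta(0,1)\le r^h$. Rescaling by $1/r$ turns $\mathcal E_R$ into a subevent of $\mathcal E'_{R/r}$. If $r>1$, we also have the decreasing event $\Delta(0,1)>(r/2)^h$, whose probability is at most $Ce^{-cr^{a-b}}$. Hence
$$\mathbb P[\mathcal E_R]\le C\sum_r(R/r)^{-\chi}e^{-cr^{a-b}}\le CR^{-\chi}.\qquad∎$$

## 6. Long geodesics are rare in the plane

In this section $d=2$, so that $b=1$ and $\chi=2a+3$.

**Theorem 6.1.** If $d=2$, then $\mathbb P[\mathcal E_R]\le CR^{-2a-3}$.

The strategy is as follows:

- A long geodesic leaves and returns on two almost parallel roads, which we call a hairpin.
- A hairpin of size $\lambda$ that passes within $\delta$ of the origin has probability of order at most $(\delta/\lambda)^{2a+3}$.
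- A large value of $\delta$ requires a nested sequence of smaller hairpins, whose costs telescope.
- Passing from the last of these to the main hairpin requires a further coincidence, which makes the sum over scales converge.

### 6.1. Technical lemmas

**Lemma 6.2.** Let $w_0\ge1$, and consider a list of at most $k$ positive numbers. Let $\Sigma(\lambda)$ be $w_0$ plus the sum of the entries less than $\lambda$. There are dyadic numbers $\lambda_1<\dots<\lambda_j$, with $0\le j\le k$, such that, setting $\lambda_0=w_0$ and $\lambda_{j+1}=\infty$:

- for $1\le i\le j$, we have $\Sigma(\lambda_i)\le\lambda_i/100$, and some entry lies in $[\lambda_i,\lambda_{i+1})$;
- for $0\le i\le j$, we have $\Sigma(\lambda_{i+1})\le C_k\lambda_i$.

*Proof.* Add the entries to $w_0$ in increasing order. When an entry $s$ is at least $200$ times the running total, take the dyadic number in $(s/2,s]$ as a new $\lambda_i$. Any other entry multiplies the total by at most $201$. ∎

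The next proof uses the splitting of a geodesic along its fastest roads, as in Blanc, Curien and Kahn (2024, Section 1).

**Lemma 6.3.** For each $\eta>0$, there is $k$ such that the following holds for large $D$, with probability at least $1-D^{-2a-4}$. Every geodesic in $B(0,2D)$ of duration at most $\log D$ uses the roads of speed at least $D^\eta$ along at most $k$ segments.

*Proof.* Put $u_0=D^\eta$ and $u_{i+1}=u_i^{(a+1)/2}$. Let $I$ be the first index with $u_I\ge D$; it depends only on $a$ and $\eta$. The mean number of roads of speed at least $u_i$ hitting a ball of radius $2u_{i+1}\log D$ is at most $D^{-c}$. For a large constant $J$, with the required probability, this number is at most $J$ for all $i\le I$ and all centres in $\mathbb Z^2\cap B(0,3D)$.

A geodesic that uses at most $J$ roads of speed at least $u_i$ does so along fewer than $2^J$ segments, as one sees by splitting it repeatedly along its fastest road. This leaves at most $2^J$ geodesics that use only slower roads. If $i\geq1$, each of them lies in one of the balls of index $i-1$. Descending from $i=I$ to $i=0$ proves the lemma. ∎

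### 6.2. Hairpins

**Definition 6.4.** Let $g$ be a geodesic from $x$ to $y$, both in $B(0,1)$. A *hairpin of size $\lambda\ge100$* consists of roads $m,n$ and successive points $p\in m$, $q\in n$ of $g$ such that:

- between $p$ and $q$, the geodesic covers length at least $\lambda$ on each of $m$ and $n$;
- its *outer parts*, before $p$ and after $q$, have total length at most $\lambda/100$.

Its *offset* is $\max\{1,\operatorname{dist}(q,m),\operatorname{dist}(0,m),\operatorname{dist}(0,n)\}$.

Note that $p,q\in B(0,\lambda/50)$. For a line $l$ hitting this ball, let $V_\omega(l,\lambda)$ be the greatest speed of a road of $\omega$ that crosses $l$ in $B(0,\lambda/20)$ at an angle at least $\pi/4$. Such crossing lines have measure at least $c\lambda$, so
$$\mathbb P[V_\Pi(l,\lambda)<u\lambda^{1/a}]\le e^{-cu^{-a}}.\tag{6.1}$$

**Lemma 6.5.** A hairpin of size $\lambda$ and offset at most $\delta$ has the following properties.

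1. The roads $m,n$ are distinct and make an angle at most $C\delta/\lambda$.
2. With $V=V_\Pi(m,\lambda)$, we have $T(p,q)\le10\delta/V$. Hence $v_m,v_n\ge\lambda V/(10\delta)$.
3. Suppose that the outer parts consist of at most $k$ segments of roads other than $m,n$, together with pieces of total length at most $w_0$, where $w_0\ge1$. Then the offset is at most $C_k\big(w_0+\min\{\operatorname{dist}(0,m),\operatorname{dist}(0,n)\}\big)$.

*Proof.* By (2.3), $m\ne n$. Therefore
$$T(p,q)\ge\lambda/v_m+\lambda/v_n.\tag{6.2}$$
The lines cannot meet in $B(0,\lambda/2)$, since turning at their intersection would contradict (6.2). Let $w=\operatorname{dist}(q,m)\le\lambda/25$. The sine of their angle is then at most $w/(0.48\lambda)\le1/12$. Moreover, every point of either line in $B(0,\lambda/4)$ is at distance between $w/3$ and $3w$ from the other. This proves part 1.

The road defining $V$ joins $m$ to $n$ along a segment of length at most $5w$. The ends of this segment are within $\lambda/2$ of $p$ and $q$ respectively. By (6.2),
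$$T(p,q)\le\frac\lambda{2v_m}+\frac{5w}V+\frac\lambda{2v_n}\le\frac12T(p,q)+\frac{5w}V,$$
which proves part 2.

For part 3, we may assume by symmetry that $m$ is the line nearer to $0$. Consider a segment of a road $n'$ traversed after $q$, from $e'$ to $e$. Suppose that $\operatorname{dist}(e',m)>2\operatorname{dist}(e,m)$. Then $n'$ meets $m$ at a point $z$ with $|z-e|<|e'-e|$, and $|p-z|<\lambda$. This gives the contradiction
$$T(p,e)\le\frac{|p-z|}{v_m}+\frac{|z-e|}{v_{n'}}<\frac\lambda{v_m}+\frac{|e'-e|}{v_{n'}}\le T(p,e).$$
Going backwards from $y$, each segment thus at most doubles the distance to $m$. Hence $w\le2^k(\operatorname{dist}(y,m)+w_0)$. We conclude with $\operatorname{dist}(0,n)\le\operatorname{dist}(0,m)+3w$. ∎

### 6.3. The upper bound

*Proof of Theorem 6.1.* *The main hairpin.* Let $g$ realize $\mathcal E_R$. By (2.1) and Lemma 6.3, outside an event of probability $CR^{-2a-4}$, all but $R^{2/3}$ of its length lies on boundedly many roads. Apply Lemma 6.2 to the lengths covered on these roads, with $w_0=R^{2/3}$. For large $R$, the last finite level $\lambda$ satisfies $cR\le\lambda\le2R$.

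Among the listed roads used for length at least $\lambda$, let $m$ be the first used and $n$ the last. Let $p$ be the first point of use of $m$, and $q$ the last point of use of $n$. This is a hairpin of size $\lambda$. Its outer parts $A,B$ are geodesics of $\omega=\Pi\setminus\{m,n\}$.

Let $D\ge1$ and $\delta\geq1$ be the least dyadic upper bounds for the total length of $A,B$ and for the offset. Then $\delta\le CD$. The lines $(l,l')$ of $(m,n)$ belong to the class $\mathcal C$ of pairs that hit $B(0,\delta)$ and make an angle at most $C\delta/\lambda$. This class has measure at most $C\delta^3/\lambda$.

We shall show that $\omega$ belongs to an event $\mathcal B(l,l')$, depending only on the two lines and on $\lambda,D,\delta$, whose probability averaged over $\mathcal C$ satisfies
$$\overline{\mathbb P}[\mathcal B]\le C\delta^{-2a-3}D^{-c}.\tag{6.3}$$
This implies the theorem. Indeed, apply the Mecke formula to $(m,n)$, and integrate their speeds using part 2 of Lemma 6.5. By (6.1), $\|V_\Pi(l,\lambda)^{-2a}\|_\alpha\le C_\alpha\lambda^{-2}$. Hölder's inequality bounds the probability for given $\lambda,D,\delta$ by
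$$C\,\frac{\delta^3}\lambda\Big(\frac\delta\lambda\Big)^{2a}\lambda^{-2}\,\overline{\mathbb P}[\mathcal B]^{1-1/\alpha}\le CR^{-2a-3}D^{-c/2}$$
for large $\alpha$. This is summable over $\delta\le CD$, over $D$, and over the boundedly many values of $\lambda$.

It remains to prove (6.3), and we may assume that $D$ is large. The event $\mathcal B$ will be the union of the events exhibited below. We write $\lesssim$ for inequalities up to a factor $C(\log D)^C$. Set
$$c_0=\frac{a-1}{2(2a+3)},\qquad c_1=\frac{a-1}{8a},\qquad \eta=\frac{c_0c_1}{4(2a+3)},\qquad w_0=D^{2\eta}.$$

*Regularity at scale $D$.* Outside an event of probability $CD^{-2a-4}$, which we include in $\mathcal B$, the configuration $\omega$ has three properties:

- The $T_\omega$-diameter of $B(0,1)$ is at most $\log D$, so that $g$ has duration at most $\log D$.
- The conclusion of Lemma 6.3 holds.
- For each dyadic $s\in[1,D]$, and each road $m'\in\omega$ of speed at least $1$ that hits $B(0,s/50)$, we have $V_\omega(m',s)\ge s^{1/a}/\log D$.

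The last property follows from (6.1) and the Mecke formula.

The outer parts use a road of speed at least $D/(2\log D)$, which hits $B(0,2D)$. This has probability $\lesssim D^{1-a}$, and (6.3) follows if $\delta\le D^{c_0}$. We assume from now on that $\delta>D^{c_0}$.

*Nested hairpins.* Apply Lemma 6.2 to the lengths covered by $A\cup B$ on the roads of speed at least $D^\eta$. The remaining length is at most $w_0$. For $1\le i\le j$, let $\mathcal M_i$ consist of $m$, $n$ and the roads whose entry is at least $\lambda_i$. Put $\mathcal M_{j+1}=\{m,n\}$.

Let $m_i,n_i$ be the first and last roads of $\mathcal M_i$ used by $g$. Let $p_i$ be the first point of use of $m_i$, and $q_i$ the last point of use of $n_i$. For $i\le j$, these form a hairpin of size $\lambda_i$. For $i=j+1$, we recover the main hairpin. Write $\delta_i$ for the offsets.

The outer parts of hairpin $i+1$ have length at most $C\lambda_i$, so $\delta_{i+1}\le C\lambda_i$ for $0\le i\le j$. Call $i\in\{1,\dots,j\}$ *closed* if neither $m_i$ nor $n_i$ belongs to $\mathcal M_{i+1}$. If $i$ is not closed, hairpins $i$ and $i+1$ share a road. Part 3 of Lemma 6.5 then gives $\delta_{i+1}\le C(w_0+\delta_i)$.

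Let $i_1<\dots<i_r$ be the closed indices. Put $i_0=0$ and $\Lambda_t=\lambda_{i_t}$. We have obtained
$$\delta_i\le C\Lambda_{t-1}\quad\text{for }i_{t-1}<i\le i_t,\qquad\text{and}\qquad\delta\le C\Lambda_r .$$
Since $\delta>D^{c_0}$, we must have $r\ge1$. For $i_{t-1}<i\le i_t$, the road $m_i$ belongs to $\omega$, and Lemma 6.5 gives
$$T(p_i,q_i)\le C\Lambda_{t-1}\lambda_i^{-1/a}\log D.\tag{6.4}$$

The closed pairs consist of $2r$ distinct roads of $\omega$. The roads of the $t$th pair hit $B(0,C\Lambda_{t-1})$, make an angle at most $C\Lambda_{t-1}/\Lambda_t$, and have speeds at least $c\Lambda_t^{1+1/a}/(\Lambda_{t-1}\log D)$. Such pairs have measure $\lesssim(\Lambda_{t-1}/\Lambda_t)^{2a+3}$.

There are $\lesssim1$ choices for the sequence $(\Lambda_t)$, so we fix one. Write $\Lambda=\Lambda_r$ and $\Lambda^-=\Lambda_{r-1}$. The expected number of systems of closed pairs is then
$$\lesssim(w_0/\Lambda)^{2a+3}.\tag{6.5}$$

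*The additional factor.* We show that (6.5) can be improved, on average over $\mathcal C$, by a factor $\lesssim\Lambda^{-c_1}\cdot\Lambda/\delta$. Recall that $\Lambda/\delta\ge c$. Let $(m',n',p',q')$ be the last closed hairpin, and put $\kappa=(\Lambda/\Lambda^-)^{1/4}$. There are four cases.

*Case 1: $\kappa\le\Lambda^{c_1}$.* The speeds of $m',n'$ are at least $\Lambda/\log D$. Using this bound instead of the previous one gains a factor $\lesssim\Lambda^{2-2a}\kappa^{8a}\le\Lambda^{1-a}$. In the other cases we assume $\kappa>\Lambda^{c_1}$, so that $\kappa$ is large.

*Case 2: there is an extra road.* By this we mean that, for some $i_{r-1}<i\le i_r$, a road of $\omega$ outside the closed pairs hits $B(0,C\lambda_i)$ with speed at least $\kappa\lambda_i^{1/a}/\log D$. Summing over dyadic $\lambda_i$, we gain a factor $\lesssim\kappa^{-a}$.

Suppose now that there is no extra road. The roads of hairpin $i_r+1$ hit $B(0,C\Lambda)$, and each is used for length at least $\Lambda$ between $p'$ and $q'$. By (6.4), either of them would be an extra road if it belonged to $\omega$. So hairpin $i_r+1$ consists of $m,n,p,q$.

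For $i_{r-1}<i\le i_r$, consider the parts of $g$ from $p_i$ to $p_{i+1}$ and from $q_{i+1}$ to $q_i$. They lie in $B(0,C\lambda_i)$, and their duration is bounded by (6.4). Roads outside the closed pairs therefore contribute length at most $C\kappa\Lambda^-$ to them. The earlier closed pairs, and the outer parts of hairpin $i_{r-1}+1$, contribute at most $C\Lambda^-$ to $A\cup B$.

Thus $A\cup B$ has length at most $C\kappa\Lambda^-$ outside $m'\cup n'$. In $B(0,C\Lambda)$, these two lines stay within $C\Lambda^-$ of each other. It follows that $p$ and $q$ are within $C\kappa\Lambda^-$ of both.

*Case 3: $m$ or $n$ makes an angle at most $1/\kappa$ with $m'$.* The class $\mathcal C$ is invariant under rotations about $0$. Averaging over it gains a factor $C/\kappa$.

*Case 4: both angles exceed $1/\kappa$.* The angle between $m'$ and $n'$ is at most $C\kappa^{-4}$. Hence, with $\zeta=C\kappa^2\Lambda^-=C\Lambda/\kappa^2$, we have $1\le\zeta\le\lambda$ and:

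- $|p'|,|q'|\le\zeta$, and $A\cup B$ has length at most $\zeta$ outside $m'\cup n'$;
- each of $m',n'$ meets $m$ within $\zeta$ of $p$, and meets $n$ within $\zeta$ of $q$.

We claim that $\big||p|-|q|\big|\le12\zeta$. Compare $g$ with the path from $p'$ to $q$ that follows $m'$ and then $n$. We get
$$T(p',p)+\frac\lambda{v_n}\le T(p',q)\le\frac{|q|+2\zeta}{v_{m'}}+\frac\zeta{v_n}.$$
So $A$ covers length at most $|q|+2\zeta$ on $m'$ and, if $v_{n'}<v_{m'}$, on $m'\cup n'$. This gives $|p|\le|q|+4\zeta$, unless $A$ uses $n'$ and $v_{n'}>v_{m'}$.

In that remaining case, let $e$ be the first point of use of $n'$, so that $|e|\le|q|+4\zeta$. By (2.3), the length covered on $m'\cup n'$ between $e$ and $q'$ is at most $|q|+5\zeta$. At least $|q|-2\zeta$ of it belongs to $B$. Hence $A$ has length at most $8\zeta$ after $e$, and $|p|\le|q|+12\zeta$. The reverse inequality is symmetric, and the claim follows.

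Consequently, the distances from $0$ to $l\cap m'$ and to $l'\cap m'$ differ by at most $14\zeta$. Since $m'$ passes within $\zeta$ of $0$, the point $l'\cap m'$ is confined, given $l$ and $m'$, to two intervals of length $C\zeta$. Under the normalized measure on $\mathcal C$, given $l$ and the direction of $l'$, the signed distance from $0$ to $l'$ is uniform on $[-\delta,\delta]$. We thus gain a factor $C\zeta/\delta=C\kappa^{-2}\Lambda/\delta$.

In every case we have gained the announced factor. Since $\Lambda\ge c\delta$ and $\delta>D^{c_0}$, the averaged probability is
$$\lesssim w_0^{2a+3}\Lambda^{-2a-2-c_1}\delta^{-1}\lesssim\delta^{-2a-3}D^{2\eta(2a+3)-c_0c_1}=\delta^{-2a-3}D^{-c_0c_1/2}.$$
This proves (6.3). ∎

We can now state the main result.

**Theorem 6.6.** Let $d\ge2$ and $\gamma>d$. Set $\chi=2\gamma+1$ if $d=2$, and $\chi=2\gamma+d-3+\frac{\gamma-d-1}{\gamma+d-3}$ if $d\ge3$. There are $c,C>0$ such that, for all $R\ge1$, the route lengths of the Poisson line SIRSN satisfy
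$$cR^{-\chi}\le\mathbb P[L>R]\le\mathbb P[L^*>R]\le CR^{-\chi}.$$
In particular, for $\delta>0$, each of $\mathbb E[L^\delta]$ and $\mathbb E[(L^*)^\delta]$ is finite if and only if $\delta<\chi$.

*Proof.* The lower bound is Theorem 4.1. The event $\{L^*>R\}$ is contained in $\bigcup_{j\ge0}\mathcal E_{2^jR}$, so the upper bound follows from Theorems 5.1 and 6.1. The statement on moments follows by integration. ∎

## 7. Conclusion

We have found the tail of route lengths in the Poisson line SIRSN up to constant factors, and with it the exact range of finite moments. Kahn's value $2\gamma+d-3$ is too large when $d\ge3$ and $\gamma<d+1$. It is too small when $d=2$ or $\gamma>d+1$. Since the geodesics of Section 4 leave $B(0,R)$, the Euclidean diameter of a route has the same tail as its length.

Several questions remain. Does $R^\chi\,\mathbb P[L>R]$ converge? Conditionally on $L>R$, does the rescaled route have a limit in law? Our estimates suggest that for $d\ge3$ its two directions should be scaled by $R$ and $R^{1/(\gamma+d-3)}$.

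Finally, we have not addressed the other quantitative axiom of a SIRSN. Kahn obtained a stretched exponential bound for the length of the long-distance network in a ball, and it would be interesting to know the exact order of that tail too.
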